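\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Xn}{\mathfrak X_n}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{\mathcal T}
\newcommand{\ii}{\mathbf i}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
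\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Lee--Yang theorem for Bethe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bethe algebras of the $\gl_n$ XXX and Gaudin models acting on
polynomials in $kn$ variables. We show that a generating function of the
transfer matrices is invertible when its arguments lie in explicit half-planes
and discs. This gives a circle theorem for every eigenstate of the $SU(n)$
Heisenberg chain. It implies that, for real parameters, each joint eigenvalue
of the quantum model is exactly the spectral curve of a state of the classical
model. We also obtain a sharp Gauss--Lucas theorem for Wronskians, which
contains the B.~and M.~Shapiro conjecture. The proof rests on a sum of squares
identity coming from an $\mathfrak{sl}_2$-action on polynomials in
anticommuting variables.
\end{abstract}

\maketitle

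\section{Introduction}
The classical $\gl_n$ Gaudin model can be described by matrices. Fix real
diagonal matrices $Z=\diag(z_1,\dots,z_k)$ and
$A=\diag(\alpha_1,\dots,\alpha_n)$. A state is a complex $k\times n$ matrix
$X$, and the integrals of motion are the coefficients of the equation of its
spectral curve,
\begin{equation}\label{classical}
\Gamma_X(x,y)=\det\begin{pmatrix}x-Z&X\\ X^*&y-A\end{pmatrix}.
\end{equation}
Two properties are visible in this formula. First, $\gl_k$ and $\gl_n$ play
symmetric roles. Second, $\Gamma_X$ is \emph{stable}: it has no zeros with
$\im x>0$ and $\im y>0$. By the Helton--Vinnikov theorem \cite{HV}, stability
is the only restriction on the real polynomial $\Gamma_X$ once its leading
coefficients in $x$ and in $y$ are fixed. So it determines the range of the
classical integrals of motion.

In the quantum model the integrals of motion form the Bethe algebra. The first
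property is known to survive quantization. This was proved by Mukhin, Tarasov
and Varchenko \cite{MTV1} for polynomials in commuting variables, by Tarasov
and Uvarov \cite{TU} for polynomials in anticommuting variables, and by Huang
and Mukhin \cite{HM} for superalgebras. The Bethe ansatz identifies the joint
eigenvalues with differential operators whose kernels consist of
quasi-exponentials \cite{MTV2}. For real parameters these operators are real,
which is how the B.~and M.~Shapiro conjecture was proved in \cite{MTV4}. This
describes the spectrum by equations, but it says little about where the
spectrum lies among all real differential operators.

In this paper we show that the second property also survives quantization,
exactly and for every eigenvector. We prove it for the XXX model, and obtain
the Gaudin model as a limit. The main result is Theorem~\ref{main}. It says
that a generating function of the XXX transfer matrices on
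$S^{l_1}\C^n\otimes\dots\otimes S^{l_k}\C^n$ is invertible on an explicit
product of half-planes and discs. For instance, let $T_0(u),\dots,T_n(u)$ be
the transfer matrices of the periodic $SU(n)$ Heisenberg chain, normalized as
in \eqref{Tj}, and let $\ii=\sqrt{-1}$. Then for every eigenstate and every
real $x$, the eigenvalue of
\[
\sum_{j=0}^n t^j\,T_j\Bigl(j-\frac{n+1}2-\ii x\Bigr)
\]
is a polynomial in $t$ with all zeros on the unit circle. This is an analogue
of the Lee--Yang circle theorem \cite{LY} in which the twist plays the role of
the fugacity.

For the Gaudin model, the generating function is the determinant
\eqref{classical} quantized in the anti-Wick order. We show that its
eigenvalues are stable, see Theorem~\ref{gaudin}. Consequently, \emph{every
joint eigenvalue of the quantum model with real parameters equals $\Gamma_X$
for some real matrix $X$}. This applies to all tensor products of polynomial
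$\gl_n$-modules. Conversely, every $\Gamma_X$ is a limit of rescaled
eigenvalues, so the closure of the rescaled quantum spectrum is precisely the
classical spectrum, see Theorem~\ref{qc}. In the same way, every eigenvalue of
the unitary XXX chain is the spectral curve of a classical spin chain, see
Theorem~\ref{qcx}.

Through the Bethe ansatz, stability becomes a statement about Wronskians. Its
simplest form is the following, see Corollary~\ref{GL}. \emph{Let
$f_1,\dots,f_n,h$ be linearly independent complex polynomials, and let $h$ be
divisible by $\Wr(f_1,\dots,f_n)^n$. Then all zeros of $\Wr(f_1,\dots,f_n,h)$
lie in the convex hull of the zeros of $h$.} For $n=1$ this is the Gauss--Lucas
theorem. When $\Wr(f_1,\dots,f_n)$ has only real zeros, it implies the Shapiro
conjecture, and in that case we determine the least divisibility condition on
$h$ for which the statement holds.

To prove Theorem~\ref{main}, we multiply the generating function by its
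adjoint. The product is a trace over two copies of the space of polynomials in
$n$ anticommuting variables. The $(\gl_2,\gl_n)$-duality gives an action of
$\mathfrak{sl}_2$ on these two copies, and we use it to write a derivative of
the product as a weighted sum of Hermitian squares, see Proposition~\ref{sos}.
Doubling to obtain squares is the idea of reflection positivity, and the
identity is in the spirit of the Christoffel--Darboux formula of Heilmann and
Lieb \cite{HL}.

The closest earlier results on the position of the spectrum that we know are
those of Karp and Purbhoo \cite{KP} and of Karp, Mukhin and Tarasov \cite{KMT}.
They prove that for $\alpha_i\ge0$ the Pl\"ucker coordinates of the kernel are
nonnegative at any point to the right of $z_1,\dots,z_k$. Karp and Purbhoo
deduce that a space of polynomials with real-rooted Wronskian is disconjugate,
and hence obeys a Rolle theorem, on each interval free of zeros of the
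Wronskian. Our inequalities are nonlinear, hold on the whole real line, and
extend to complex parameters.

There are two other related lines of work. For a unit eigenvector $v$, the
Gaudin eigenvalue is the average of $\Gamma_X$ with a density proportional to
$|v(X)|^2e^{-\tr XX^*}$. Such averages are known to be stable when the rows of
$X$ are independent, by the work of Marcus, Spielman and Srivastava \cite{MSS}.
For a Bethe eigenvector the rows are in general dependent. Also, for general
commuting Toeplitz operators, the convex hull of the joint spectrum converges
to that of the classical spectrum as $\hbar\to0$, see \cite{PPV}. The inclusion
proved here needs neither a limit nor a convex hull. We do not know whether it
extends to the XXZ model or to other Lie algebras.

Here is the plan of the paper. Section~\ref{s2} collects facts on stable
polynomials. In Section~\ref{s3} we define the transfer matrices and state the
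main theorem. Section~\ref{s4} treats the Gaudin model. In Section~\ref{s5} we
compare the quantum and classical spectra, and in Section~\ref{s6} we pass to
spaces of quasi-exponentials and Wronskians. Section~\ref{s7} contains the sum
of squares identity and the proof of Theorem~\ref{main}.

\section{Stable polynomials}\label{s2}
A polynomial with complex coefficients is \emph{stable} if it does not vanish
when all its variables have positive imaginary parts. We will use the Hurwitz
theorem: a locally uniform limit of nowhere vanishing holomorphic functions on
a connected open subset of $\C^m$ vanishes either nowhere or identically.

The next theorem is due to Borcea and Br\"and\'en \cite[Theorem 1.2]{BB}.

\begin{thm}\label{BBthm}
Let $D$ be a nonzero differential operator in $x$ with polynomial coefficients.
Then $D$ sends every stable polynomial to a stable polynomial or to zero if and
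only if the polynomial $e^{xy}D(e^{-xy})$ in $x,y$ is stable.
\end{thm}

We also need the Helton--Vinnikov theorem \cite{HV}, in the form given in
\cite{LPR}.

\begin{thm}\label{HVthm}
Let $F$ be a real homogeneous polynomial of degree $d$ in three variables. Let
$b\in\R^3$ be such that $F(b)=1$ and the polynomial $s\mapsto F(w+sb)$ has only
real zeros for every $w\in\R^3$. Then $F(w)=\det(w_1B_1+w_2B_2+w_3B_3)$ for
some real symmetric $d\times d$ matrices with $b_1B_1+b_2B_2+b_3B_3=1$.
\end{thm}

We use it through the following standard consequence, cf.~\cite{BB}.

\begin{lem}\label{detrep}
Let $G(x,y)$ have degree at most $k$ in $x$ and at most $n$ in $y$, and let its
coefficient of $x^ky^n$ be $1$. Assume that $G(x,y)\ne0$ whenever
$\im x\cdot\im y>0$. Then
\[
G(x,y)=\det\begin{pmatrix}x-Z&X\\X^t&y-A\end{pmatrix}
\]
for a real $k\times n$ matrix $X$ and real diagonal matrices $Z,A$. The
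polynomials $\det(x-Z)$ and $\det(y-A)$ are the coefficients of $y^n$ and $x^k$
in $G$.
\end{lem}

\begin{proof}
For real $x,y$, the polynomial $s\mapsto G(x+s,y+s)$ is monic of degree $k+n$
and has only real zeros. Hence $G$ is real. Its homogenization $F$ of degree
$k+n$ satisfies $F(x,y,0)=x^ky^n$, so Theorem~\ref{HVthm} applies with
$b=(1,1,0)$. We get $G=\det(xB_1+yB_2+B_3)$ with $B_1+B_2=1$ and
$\det(xB_1+yB_2)=x^ky^n$. Thus $B_1$ is an orthogonal projector of rank $k$.
Choose orthonormal bases of its image and kernel in which the two diagonal
blocks of $B_3$ are diagonal matrices.
\end{proof}

\section{Transfer matrices of the XXX model}\label{s3}
\subsection{The anti-Wick order}
Let $P_{kn}=\C[x_{11},\dots,x_{kn}]$ and
$\partial_{ai}=\partial/\partial x_{ai}$. Give $P_{kn}$ the Hermitian inner
product in which $\|1\|=1$ and $\partial_{ai}$ is adjoint to $x_{ai}$. For
$\bl=(l_1,\dots,l_k)\in\Z_{\ge0}^k$, let
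\[
P_{kn}[\bl]\cong S^{l_1}\C^n\otimes\dots\otimes S^{l_k}\C^n
\]
be the subspace of polynomials homogeneous of degree $l_a$ in
$x_{a1},\dots,x_{an}$ for each $a$. These subspaces are mutually orthogonal.

Let $f$ be a polynomial in commuting variables $x_{ai},p_{ai}$. Denote by
$\Op(f)$ the operator on $P_{kn}$ obtained by moving all $p_{ai}$ to the
\emph{left} in each monomial and replacing them by $\partial_{ai}$. The adjoint
of $\Op(f)$ is obtained by exchanging $x_{ai}$ with $p_{ai}$ in $f$ and
conjugating the coefficients. If $f$ and $f'$ involve disjoint sets of indices
$a$, then $\Op(ff')=\Op(f)\Op(f')$. For a complex $k\times n$ matrix $X$, we
write $f_X$ for the value of $f$ at $x_{ai}=X_{ai}$,
$p_{ai}=\overline{X_{ai}}$.

\subsection{The generating function}
Let $\Xn$ be the space of polynomials in anticommuting variables
$\xi_1,\dots,\xi_n$. Write $\xi_i$ also for the operator of left
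multiplication, and $\xi_i^*$ for the left derivation, so that
$\xi_i\xi_j^*+\xi_j^*\xi_i=\delta_{ij}$. These operators have real matrices in
the basis of monomials. Let $N=\sum_i\xi_i\xi_i^*$ be the degree operator.

For an $n\times n$ matrix $M$, let $\Lambda(M)$ be the endomorphism of the
algebra $\Xn$ sending $\xi_j$ to $\sum_iM_{ij}\xi_i$. Then $\Lambda$ is
multiplicative and $\tr\Lambda(M)=\det(1+M)$. If $R$ has rank at most one, then
$\Lambda(1+R)=1+\sum_{i,j}R_{ij}\xi_i\xi_j^*$.

Consider the rank one matrices $R_a=(p_{ai}x_{aj})_{i,j=1}^n$. For
$\bu=(u_1,\dots,u_k)$ and $g=\diag(g_1,\dots,g_n)$, set
\begin{equation}\label{Delta}
\Delta(\bu,g)=u_1\cdots u_k\,
\det\Bigl(1+\Bigl(1+\frac{R_1}{u_1}\Bigr)\cdots
\Bigl(1+\frac{R_k}{u_k}\Bigr)g\Bigr)
\end{equation}
and $\Tc(\bu,g)=\Op\bigl(\Delta(\bu,g)\bigr)$. The properties of $\Lambda$ and
$\Op$ give
\begin{equation}\label{trace}
\Tc(\bu,g)=\tr_{\Xn}\bigl(L_1\cdots L_k\,\Lambda(g)\bigr),\qquad
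L_a=u_a+\sum_{i,j}\partial_{ai}x_{aj}\,\xi_i\xi_j^*.
\end{equation}
So $\Tc(\bu,g)$ is a polynomial in $\bu$ and $g$, and it preserves each
$P_{kn}[\bl]$.

The transfer matrices of the XXX model with twist $g$ and inhomogeneities
$\theta_1,\dots,\theta_k$ are
\begin{equation}\label{Tj}
T_j(u)=\tr_{\Lambda^j\C^n}\bigl((u-\theta_1+\Pi_1)\cdots(u-\theta_k+\Pi_k)\,
\Lambda(g)\bigr),\qquad j=0,\dots,n,
\end{equation}
where $\Pi_a=\sum_{r,s}x_{as}\partial_{ar}\,\xi_r\xi_s^*$. They commute, and
their coefficients generate the image of the Bethe subalgebra of the Yangian,
see \cite{KS}, \cite{MTV3}. Since $L_a=u_a+N+\Pi_a$, we have
\[
\Tc(u-\theta_1,\dots,u-\theta_k,\,tg)=\sum_{j=0}^nt^j\,T_j(u+j).
\]
Thus $\Tc$ is a generating function of all the transfer matrices.

\begin{thm}\label{main}
The operator $\Tc(\bu,g)$ is invertible on $P_{kn}[\bl]$ in each of the
following cases:
\begin{enumerate}
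\item $\re u_a\ge-(l_a+n)/2$ for all $a$, and $|g_i|>1$ for all $i$;
\item $\re u_a\le-(l_a+n)/2$ for all $a$, and $|g_i|<1$ for all $i$.
\end{enumerate}
\end{thm}

The proof is postponed to Section~\ref{s7}.

\subsection{The circle theorem}\label{s33}
By an \emph{eigenvalue} of an operator-valued polynomial $\mathcal F$ we mean a
scalar polynomial $G$ such that $\mathcal Fv=Gv$ identically for some fixed
vector $v\ne0$.

Fix $\bl$, real numbers $z_1,\dots,z_k$, and $g$ with all $|g_i|=1$. Let
$\bu(x)$ have the components
\begin{equation}\label{ux}
u_a(x)=\ii(z_a-x)-\frac{l_a+n}2.
\end{equation}
Let $G(x,t)$ be an eigenvalue of $\Tc(\bu(x),tg)$ on $P_{kn}[\bl]$. By
\eqref{trace}, the coefficients of $t^0$, of $t^n$, and of $x^k$ in $G$ are,
respectively,
\begin{equation}\label{edges}
\prod_au_a(x),\qquad \det g\,\prod_a\bigl(u_a(x)+l_a+n\bigr),\qquad
(-\ii)^k\det(1+tg).
\end{equation}
Theorem~\ref{main} gives the following statement.

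\begin{cor}\label{circle}
We have $G(x,t)\ne0$ if $\im x\ge0$, $|t|>1$, and also if $\im x\le0$, $|t|<1$.
In particular, for real $x$ all $n$ zeros of $t\mapsto G(x,t)$ lie on the unit
circle.\qed
\end{cor}

The $SU(n)$ Heisenberg chain is the case $l_a=1$, $z_a=0$, $g=1$.

\section{Bethe algebra of the Gaudin model}\label{s4}
\subsection{The anti-Wick form of the universal differential operator}
\label{s41}
Let $z_1,\dots,z_k$ and $\alpha_1,\dots,\alpha_n$ be complex numbers, not
necessarily distinct. Let $e_{ij}$ be the standard generators of $\gl_n$. On a
tensor product $M_1(z_1)\otimes\dots\otimes M_k(z_k)$ of evaluation
$\gl_n[t]$-modules, set $e_{ij}(x)=\sum_ae_{ij}^{(a)}/(x-z_a)$ and
\[
\Dc=\rdet\Bigl(\Bigl(\frac d{dx}-\alpha_i\Bigr)\delta_{ij}-e_{ji}(x)
\Bigr)_{i,j=1}^n.
\]
Here $\rdet$ is the determinant with the factors ordered by rows. The
coefficients of $\Dc$ commute, see \cite{MTV3}, and generate the image of the
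Bethe algebra. If $v$ is a joint eigenvector, we write $\Dc v=Dv$, where the
coefficients of the scalar differential operator $D$ are the eigenvalues of the
coefficients of $\Dc$.

The space $P_{kn}[\bl]$ is such a tensor product, with
$e_{ij}^{(a)}=x_{ai}\partial_{aj}$. Let $M_\la$ be the irreducible
$\gl_n$-module whose highest weight is a partition $\la$ with $\ell(\la)$
nonzero parts. There is an embedding
\begin{equation}\label{cartan}
M_\la(z)\subset S^{\la_1}\C^n(z)\otimes\dots\otimes S^{\la_{\ell(\la)}}\C^n(z).
\end{equation}
Since the numbers $z_a$ may coincide, every tensor product of modules
$M_\la(z)$ embeds in some $P_{kn}[\bl]$. So the results below cover all such
products, including the products of exterior powers studied in \cite{TU}.

Put $Z=\diag(z_1,\dots,z_k)$, $A=\diag(\alpha_1,\dots,\alpha_n)$, and
\begin{equation}\label{Gamma}
\Gamma(x,y)=\det\begin{pmatrix}x-Z&(x_{ai})\\(p_{ai})^t&y-A\end{pmatrix}
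=\prod_a(x-z_a)\,\det\Bigl(y-A-\sum_a\frac{R_a}{x-z_a}\Bigr).
\end{equation}
This agrees with \eqref{classical}. Define
\[
\Gc(x,y)=\Op\bigl(\Gamma(x,y)\bigr)=\sum_{r,s}\Gc_{rs}\,x^ry^s.
\]
The coefficients of $y^n$ and $x^k$ in $\Gc$ are $\det(x-Z)$ and $\det(y-A)$.
If $Z$ and $A$ are real, the operators $\Gc_{rs}$ are self-adjoint.

\begin{lem}\label{order}
On $P_{kn}$ we have
\[
\prod_a(x-z_a)\,\Dc=\sum_{r,s}\Gc_{rs}\Bigl(\frac d{dx}\Bigr)^sx^r.
\]
In particular, the operators $\Gc_{rs}$ generate the image of the Bethe
algebra.
\end{lem}

\begin{proof}
The generalized Capelli identity \cite[Theorem 2.1]{MTV1} says that the left
side is obtained from $\Gamma$ by moving $y$ and all $p_{ai}$ to the
\emph{right} in each monomial and replacing them by $d/dx$ and $\partial_{ai}$.
The same operator is obtained by moving them to the left in the polynomial
$e^{-\square}\Gamma$, where
\[
\square=\frac{\partial^2}{\partial x\,\partial y}
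+\sum_{a,i}\frac{\partial^2}{\partial x_{ai}\,\partial p_{ai}}.
\]
Let $\Gamma^{ai}$ be the minor of the block matrix in \eqref{Gamma} with the
rows and columns $a$ and $k+i$ removed. Then
$\partial^2\Gamma/\partial x\,\partial y=\sum_{a,i}\Gamma^{ai}$ and
$\partial^2\Gamma/\partial x_{ai}\,\partial p_{ai}=-\Gamma^{ai}$. Hence
$\square\,\Gamma=0$ and $e^{-\square}\Gamma=\Gamma$.
\end{proof}

\subsection{Stability of the eigenvalues}

\begin{thm}\label{gaudin}
Let $\im z_a\le0$ and $\im\alpha_i\le0$ for all $a,i$. If $\im x>0$ and
$\im y>0$, then $\Gc(x,y)$ is invertible on each $P_{kn}[\bl]$. In particular,
every eigenvalue of $\Gc$ is stable.
\end{thm}

\begin{proof}
For $\eps>0$, put
\[
u_a=\frac{x-z_a}{\ii\eps},\qquad g=-1+\ii\eps(y-A).
\]
Then $\re u_a>0$ and $\re g_i<-1$, so $\Tc(\bu,g)$ is invertible on
$P_{kn}[\bl]$ by Theorem~\ref{main}. The matrix under the determinant in
\eqref{Delta} equals
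\[
\ii\eps\Bigl(y-A-\sum_a\frac{R_a}{x-z_a}\Bigr)+O(\eps^2).
\]
Hence $(\ii\eps)^{k-n}\Tc(\bu,g)\to\Gc(x,y)$ as $\eps\to0$, locally uniformly
in the domain $\im x>0$, $\im y>0$. The determinant of $\Gc$ on $P_{kn}[\bl]$
is not identically zero, because $\Gc_{kn}=1$. By the Hurwitz theorem, it has
no zeros in this domain.
\end{proof}

\section{The quantum and classical spectra}\label{s5}
\subsection{The Gaudin model}

\begin{thm}\label{qc}
Let $Z$ and $A$ be real.
\begin{enumerate}
\item Every eigenvalue of $\Gc$ on $P_{kn}[\bl]$ equals $\Gamma_X$ for some
real $k\times n$ matrix $X$. If $z_1,\dots,z_k$ are distinct, then
$\sum_iX_{ai}^2=l_a+n$ for all $a$.
\item Consider the polynomials $\hbar^nG(x,y/\hbar)$, where $\hbar>0$ and $G$
is an eigenvalue of $\Gc$ on $P_{kn}$ for the parameters $Z$, $A/\hbar$. The
closure of this set is the set of all polynomials $\Gamma_X$ for the parameters
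$Z$, $A$, with $X$ a complex $k\times n$ matrix.
\end{enumerate}
\end{thm}

\begin{proof}
An eigenvalue $G$ is real, and it is stable by Theorem~\ref{gaudin}. So
Lemma~\ref{detrep} applies, and the diagonal matrices it provides are $Z$ and
$A$ up to the order of the entries. Thus $G=\Gamma_X$. The coefficient of
$y^{n-1}$ in $\Gamma/\prod_a(x-z_a)$ has residue $-\tr R_a$ at $z_a$ when the
points are distinct, and $\Op(\tr R_a)=l_a+n$ on $P_{kn}[\bl]$. This proves
part (1).

By part (1), each polynomial $\hbar^nG(x,y/\hbar)$ has the form
$\Gamma_{\sqrt\hbar X}$. The coefficient of $x^{k-1}y^{n-1}$ in $\Gamma_X$ is
$\tr Z\,\tr A-\tr XX^*$. Hence the map $X\mapsto\Gamma_X$ is proper and its
image is closed.

It remains to approximate a given $\Gamma_X=\sum\gamma_{rs}x^ry^s$. We use
coherent states. Take $\Gc$ for the parameters $Z$, $A/\hbar$, and write
$\hbar^n\Gc(x,y/\hbar)=\sum K_{rs}x^ry^s$. By \eqref{Gamma}, this operator is
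the image under $\Op$ of the polynomial $\Gamma$ for the parameters $Z$, $A$,
with all $x_{ai},p_{ai}$ multiplied by $\sqrt\hbar$. Let $c=X/\sqrt\hbar$. On
the Hilbert completion of $P_{kn}$, consider the unitary operator
\[
(U\varphi)(x_{ai})=\exp\Bigl(\sum_{a,i}\overline{c_{ai}}\,x_{ai}
-\tfrac12\tr cc^*\Bigr)\,\varphi(x_{ai}-c_{ai}).
\]
On polynomials we have $x_{ai}U=U(x_{ai}+c_{ai})$ and
$\partial_{ai}U=U(\partial_{ai}+\overline{c_{ai}})$. Therefore the unit vector
$\psi=U1$ satisfies
\[
\sum_{r,s}\|(K_{rs}-\gamma_{rs})\psi\|^2=O(\hbar),\qquad\hbar\to0.
\]
The operators $K_{rs}$ commute and are self-adjoint on each $P_{kn}[\bl]$.
Expand $\psi$ in an orthonormal basis of their joint eigenvectors. For at least
one basis vector, the eigenvalues $\kappa_{rs}$ satisfy
$\sum|\kappa_{rs}-\gamma_{rs}|^2=O(\hbar)$. This proves part (2).
\end{proof}

\subsection{The XXX model}
Keep the assumptions of Section~\ref{s33}. A state of the classical spin chain
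is a complex $k\times n$ matrix $X$ with $\sum_i|X_{ai}|^2=l_a+n$ for all $a$.
For such $X$ and real $x$, the values at $X$ of the matrices $1+R_a/u_a(x)$ are
unitary. The equation of the spectral curve is $\Delta_X(\bu(x),tg)$.

\begin{thm}\label{qcx}
Every eigenvalue $G(x,t)$ of $\Tc(\bu(x),tg)$ on $P_{kn}[\bl]$ equals
$\Delta_X(\bu(x),tg)$ for some state $X$ of the classical spin chain.
\end{thm}

\begin{proof}
After rotating $t$, we may assume that $g_i\ne-1$ for all $i$. Put
$t=(y+\ii)/(y-\ii)$ and $F(x,y)=(y-\ii)^nG(x,t)$. By Corollary~\ref{circle},
the polynomial $F$ does not vanish when $\im x\cdot\im y>0$; at $y=\ii$ this
follows from the second expression in \eqref{edges}. The coefficient of
$x^ky^n$ in $F$ is $(-\ii)^k\det(1+g)\ne0$. By Lemma~\ref{detrep}, $G$ is a
constant multiple of
\[
(t-1)^n\det(y-A')\,\det\bigl(x-Z'-Y(y-A')^{-1}Y^t\bigr),
\]
where $Y$ is real, and $Z'$ and $A'=\diag(b_1,\dots,b_n)$ are real and
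diagonal.

We have $(t-1)(y-b_i)=(\ii+b_i)+t(\ii-b_i)$. Comparing the coefficient of $x^k$
with \eqref{edges}, we may order the numbers $b_i$ so that
$g_i=(\ii-b_i)/(\ii+b_i)$. Then
\[
\frac1{y-b_i}=-\frac1{\ii+b_i}-\frac{2\ii}{1+b_i^2}\,\frac{tg_i}{1+tg_i}.
\]
Set $X=\sqrt2\,Y(1+A'^2)^{-1/2}$ and
$B=-\ii\bigl(Z'-Y(\ii+A')^{-1}Y^t\bigr)$. We obtain
\begin{equation}\label{node}
\begin{gathered}
B+B^*=XX^*,\\
G(x,t)=\det(1+tg)\,\det\bigl(-\ii x-B+X\,tg(1+tg)^{-1}X^*\bigr),
\end{gathered}
\end{equation}
the constant factor being fixed by the coefficient of $x^k$.

The rest is Liv\v sic's triangular factorization. Taking $t=0$, we see that the
eigenvalues of $-\ii x-B$ are $u_1(x),\dots,u_k(x)$. Formulas \eqref{node} are
preserved when $B,X$ are replaced by $UBU^*,UX$ with $U$ unitary. So we may
assume that $-\ii x-B$ is upper triangular with diagonal $u_1(x),\dots,u_k(x)$.
Let $X_a$ be the rows of $X$. The first formula in \eqref{node} gives
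$X_aX_a^*=l_a+n$ and $B_{ab}=X_aX_b^*$ for $a<b$. Expanding the inverse of the
triangular matrix, we get
\[
1+X^*(-\ii x-B)^{-1}X=\Bigl(1+\frac{X_1^*X_1}{u_1(x)}\Bigr)\cdots
\Bigl(1+\frac{X_k^*X_k}{u_k(x)}\Bigr).
\]
Since $X_a^*X_a$ is the value of $R_a$ at $X$, it follows that
\[
\Delta_X(\bu(x),tg)=\det(-\ii x-B)\,
\det\bigl(1+tg+X^*(-\ii x-B)^{-1}X\,tg\bigr).
\]
By \eqref{node} and the identity $\det(1+MM')=\det(1+M'M)$, this is $G(x,t)$.
\end{proof}

\section{Spaces of quasi-exponentials and Wronskians}\label{s6}
\subsection{The spectral curve of a space of quasi-exponentials}
A \emph{space of quasi-exponentials} is a space $V$ with a basis
$f_i=r_i(x)e^{\alpha_ix}$, $i=1,\dots,n$, where the $r_i$ are polynomials. We
call the numbers $\alpha_i$ its \emph{frequencies}; they may coincide. Let
$D_V$ be the monic differential operator of order $n$ with kernel $V$. Then
\begin{equation}\label{DV}
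\Wr(f_1,\dots,f_n,h)=\Wr(f_1,\dots,f_n)\,D_Vh.
\end{equation}

The orders of vanishing at $z\in\C$ of the nonzero elements of $V$ are $n$
integers $e_1>\dots>e_n$, called the \emph{exponents} at $z$. Define a
partition $\la=\la(z)$ by $e_i=\la_i+n-i$. The Wronskian of $V$ vanishes at $z$
to the order $|\la(z)|$, and its zeros are the \emph{singular points} of $V$.
The operator $D_V$ is Fuchsian at $z$, with the indicial polynomial
$\prod_i(s-e_i)$. Set
\[
q_V(x)=\prod_z(x-z)^{\ell(\la(z))}.
\]

If the frequencies are distinct, then by \cite{MTV2} there is a vector
\begin{equation}\label{BA}
0\ne v\in\bigotimes_zM_{\la(z)}(z)\qquad\text{with}\qquad\Dc v=D_Vv,
\end{equation}
where $z$ runs over the singular points, see also \cite[Theorem 4.3]{TU}. We
need this without the assumption on the frequencies.

\begin{lem}\label{allV}
A vector \eqref{BA} exists for every space of quasi-exponentials $V$.
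\end{lem}

\begin{proof}
Let $V_\eps$ be spanned by the functions $f_j(x)e^{j\eps x}$, $j=1,\dots,n$.
Their Wronskian is an exponential times a polynomial $w_\eps(x)$ depending
polynomially on $\eps$, and $w_0\ne0$. For small $\eps\ne0$ the frequencies are
distinct and $w_\eps$ has degree $m=\sum_j\deg r_j$. Let
$\zeta_1,\dots,\zeta_m$ be its zeros. Since $M_\la(z)$ embeds in
$\C^n(z)^{\otimes|\la|}$, there is a unit vector
$v_\eps\in\C^n(\zeta_1)\otimes\dots\otimes\C^n(\zeta_m)$ with
$\Dc v_\eps=D_{V_\eps}v_\eps$.

Choose a sequence $\eps\to0$ along which $v_\eps$ converges in
$(\C^n)^{\otimes m}$ and each $\zeta_b$ converges in $\C\cup\{\infty\}$. The
finite limits are the zeros of $w_0$, with multiplicities. The coefficients of
$\Dc$ are polynomials in the frequencies and in the functions $1/(x-\zeta_b)$.
So in the limit $\Dc v_0=D_Vv_0$, where $\gl_n[t]$ acts by zero on the factors
with $\zeta_b\to\infty$. The limiting module is a direct sum of modules
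$\bigotimes_zM_{\nu(z)}(z)$. Let $v$ be a nonzero component of $v_0$. On this
summand, the indicial polynomial of $\Dc$ at $z$ is the scalar
$\prod_i(s-\nu_i(z)-n+i)$, independently of the frequencies, see
\cite[Section 3.2]{MTV2}. Since $\Dc v=D_Vv$, we get $\nu(z)=\la(z)$.
\end{proof}

Let $D\mapsto D^\dagger$ be the formal conjugation, that is, the
antiautomorphism fixing functions and sending $d/dx$ to $-d/dx$. Define
\[
G_V(x,y)=e^{xy}\,D_V^\dagger\bigl(q_V(x)e^{-xy}\bigr).
\]

\begin{thm}\label{stableV}
Let the singular points and the frequencies of $V$ lie in the closed lower
half-plane. Then $G_V$ is a stable polynomial. The operator
$\varphi\mapsto D_V^\dagger(q_V\varphi)$ sends every stable polynomial to a
stable polynomial or to zero.
\end{thm}

\begin{proof}
Let $z_1,\dots,z_k$ be the zeros of $q_V$, with multiplicities. By
Lemma~\ref{allV} and \eqref{cartan}, some $P_{kn}[\bl]$ contains a vector
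$v\ne0$ with $\Dc v=D_Vv$. By Lemma~\ref{order}, we have $\Gc_{rs}v=G_{rs}v$
for numbers $G_{rs}$ such that $q_VD_V=\sum G_{rs}(d/dx)^sx^r$. Then
$D_V^\dagger q_V=\sum G_{rs}x^r(-d/dx)^s$, so $G_V=\sum G_{rs}x^ry^s$ is an
eigenvalue of $\Gc$. Now apply Theorems~\ref{gaudin} and~\ref{BBthm}.
\end{proof}

\begin{example}
The order of the factors matters. For $V=\langle x,x^2\rangle$ we have
$q_VD_V=x^2(d/dx)^2-2x\,d/dx+2$. Its usual symbol $x^2y^2-2xy+2$ is not stable,
while $G_V=x^2y^2-6xy+6$ is.
\end{example}

\subsection{The Gauss--Lucas theorem for Wronskians}
Let $\kappa(z)$ be the least integer such that
$\kappa(z),\kappa(z)+1,\dots,e_1$ are all exponents of $V$ at $z$. If $r$ is
the number of indices $i\le n$ with $\la_i=\la_1$, where $\la=\la(z)$, then
$\kappa(z)=\la_1+n-r$. Set
\[
m_V(x)=\prod_z(x-z)^{\kappa(z)}.
\]
At a nonsingular point $\kappa(z)=0$, and at a singular point
$1\le\kappa(z)\le n|\la(z)|$. So the zeros of $m_V$ are the singular points,
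and $m_V$ divides $\Wr(f_1,\dots,f_n)^n$.

\begin{thm}\label{GLq}
Let the frequencies of $V$ satisfy $\im\alpha_i\ge0$. Let $h\notin V$ be a
stable polynomial divisible by $m_V$. Then $\Wr(f_1,\dots,f_n,h)$ has no zeros
in the open upper half-plane.
\end{thm}

\begin{proof}
By \cite[Proposition 6.3]{TU}, for any basis $f_1,\dots,f_n$ of $V$ the
functions
\[
\Wr(f_1,\dots,f_{i-1},f_{i+1},\dots,f_n)\big/\Wr(f_1,\dots,f_n),
\qquad i=1,\dots,n,
\]
form a basis of $\ker D_V^\dagger$. For the original basis, they are rational
functions times $e^{-\alpha_ix}$. For a basis with orders $e_1,\dots,e_n$ at
$z$, their orders at $z$ are $n-1-e_i=i-1-\la_i$.

Put $w=\prod_z(x-z)^{\la_1(z)}$. It follows that
$\widetilde V=w\ker D_V^\dagger$ is a space of quasi-exponentials with
frequencies $-\alpha_i$. Its partition at $z$ is
$(\la_1-\la_n,\dots,\la_1-\la_1)$, which has $n-r$ nonzero parts. Hence
$w\,q_{\widetilde V}=m_V$. Moreover,
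$D_{\widetilde V}=(-1)^nwD_V^\dagger w^{-1}$, and therefore
\[
D_Vh=(-1)^n\,w\,D_{\widetilde V}^\dagger
\bigl(q_{\widetilde V}\cdot h/m_V\bigr).
\]
The singular points of $V$ and $\widetilde V$ are zeros of $h$, so they lie in
the closed lower half-plane. By Theorem~\ref{stableV} for $\widetilde V$, the
nonzero function $D_Vh$ is a stable polynomial. Formula \eqref{DV} completes
the proof.
\end{proof}

\begin{cor}\label{GL}
Let $f_1,\dots,f_n,h$ be linearly independent complex polynomials and
$V=\langle f_1,\dots,f_n\rangle$. If $m_V$ divides $h$, then all zeros of
$\Wr(f_1,\dots,f_n,h)$ lie in the convex hull of the zeros of $h$.
\end{cor}

\begin{proof}
An affine change of $x$ takes any closed half-plane containing the zeros of $h$
to the lower half-plane. Apply Theorem~\ref{GLq} with $\alpha_i=0$.
\end{proof}

\begin{rem}
Suppose that $V$ consists of polynomials and has only real singular points. By
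Corollary~\ref{GL} and Theorem~\ref{BBthm}, the polynomial
$e^{xy}D_V(m_Ve^{-xy})$ and the polynomial with conjugate coefficients are both
stable. As in Lemma~\ref{detrep}, it is real. So $D_V$ is real and $V$ has a
real basis, which is the theorem of \cite{MTV4}. Since we used \cite{MTV2},
this is not an independent proof of that theorem.
\end{rem}

The next proposition shows that, for every space $V$ with real singular points,
$m_V$ cannot be replaced by a proper divisor in Theorem~\ref{GLq} or in
Corollary~\ref{GL}.

\begin{prop}\label{sharp}
Let $z\in\R$, and let $m$ be a polynomial vanishing at $z$ to an order less
than $\kappa(z)$. Then there is a real polynomial $\varphi$ with only real
zeros such that $\Wr(f_1,\dots,f_n,m\varphi)$ is not identically zero and has a
zero in the open upper half-plane.
\end{prop}

\begin{proof}
Assume that $z=0$, and put $s=\kappa(0)-1$. Multiplying $m$ by a power of $x$
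and by a constant, we may assume that $m=x^s(1+O(x))$. The indicial polynomial
$\chi(\sigma)=\prod_i(\sigma-e_i)$ vanishes at $s+1,\dots,s+r$, and does not
vanish at $s$ and $s+r+1$. Put $\phi=(x+1)^r(x+\delta)$, where $\delta=\pm1$ is
the sign of $\chi(s)\chi(s+r+1)$, and let $h_\eps(x)=m(x)\phi(x/\eps)$. As
$\eps\to0^+$,
\[
\eps^{n-s}(D_Vh_\eps)(\eps x)\longrightarrow
x^{s-n}\bigl(\chi(s+r+1)\,x^{r+1}+\delta\chi(s)\bigr)
\]
locally uniformly in $\C\setminus\{0\}$. The limit has a zero with argument
$\pi/(r+1)$. By the Hurwitz theorem, $\varphi(x)=\phi(x/\eps)$ has the required
property for some small $\eps>0$.
\end{proof}

\section{The sum of squares identity}\label{s7}
\subsection{The $\mathfrak{sl}_2$-action}
Fix $\bl$ and arbitrary complex $\bu$ and $g$. We work with operators on
$P_{kn}\otimes\Xn\otimes\Xn$. Write $\xi_i,\xi_i^*,N$ for the operators on the
first copy of $\Xn$ and $\eta_i,\eta_i^*,N'$ for those on the second copy. The
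tensor product is the ordinary one, so operators on different copies
\emph{commute}. Let $\Tr$ be the trace over $\Xn\otimes\Xn$. Set
\[
E_i=\xi_i\eta_i,\qquad E=\sum_iE_i,\qquad F=\sum_i\xi_i^*\eta_i^*,\qquad
H=N+N'-n,
\]
and $C=\Lambda(g)\otimes\Lambda(\bar g)$. Then $[E,F]=H$ and $[H,F]=-2F$. We
will use the relations
\begin{equation}\label{sl2}
[E,F^{j+1}]=(j+1)(H+j)F^j,\qquad CE_i=|g_i|^2E_iC.
\end{equation}

Along with $L_a$ from \eqref{trace}, consider
\[
L_a'=\bar u_a+\sum_{i,j}\partial_{aj}x_{ai}\,\eta_i\eta_j^*,\qquad
d_a=\sum_i\partial_{ai}\xi_i,\qquad d_a'=\sum_ix_{ai}\eta_i.
\]
In the monomial basis of $\Xn$, each matrix entry of $L_a'$ or $d_a'$ is the
adjoint of the entry of $L_a$ or $d_a$ in the same position. Put
\[
Y_a=L_aL_a',\qquad Q_a=d_ad_a',\qquad c_a=2\re u_a+l_a+n.
\]
The operators $Y_a$ and $Q_a$ preserve $P_{kn}[\bl]\otimes\Xn\otimes\Xn$.

\begin{lem}\label{local}
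On $P_{kn}[\bl]\otimes\Xn\otimes\Xn$ we have $[H,Y_a]=0$, $[H,Q_a]=2Q_a$,
$[E,Q_a]=0$, and
\[
[E,Y_a]=-Q_a(H+1+c_a).
\]
\end{lem}

\begin{proof}
The first three relations are immediate. From
$[E,\xi_i\xi_j^*]=-\xi_i\eta_j$ and $[E,\eta_i\eta_j^*]=-\xi_j\eta_i$ we get
$[E,L_a]=[E,L_a']=-Q_a$. Hence
\[
[E,Y_a]=-Q_aL_a'-L_aQ_a.
\]
We have $L_a'=\bar u_a+N'+d_a'\sum_j\partial_{aj}\eta_j^*$ and $(d_a')^2=0$, so
$Q_aL_a'=Q_a(\bar u_a+N')$. Next, let $\iota_a=\sum_jx_{aj}\xi_j^*$. Then
\[
L_a=u_a+d_a\iota_a=u_a+\sum_ix_{ai}\partial_{ai}+N-\iota_ad_a.
\]
Since $d_a^2=0$, we get $L_aQ_a=(u_a+l_a+N)Q_a=Q_a(u_a+l_a+N+1)$. Adding the
two expressions gives the result.
\end{proof}

\subsection{Hermitian squares}
For $S\subset\{1,\dots,k\}$, let $W_S$ be the product $Y_1\cdots Y_k$ with
$Y_a$ replaced by $Q_a$ for each $a\in S$. Put $c_S=\sum_{a\in S}c_a$.

\begin{lem}\label{positive}
For all $S$, $j\ge0$ and $i$, the operators $\Tr(W_SF^jC)$ and
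$\Tr(W_SF^jE_iC)$ on $P_{kn}[\bl]$ are positive semidefinite. Moreover,
\[
\Tr(W_\varnothing C)=\Tc(\bu,g)\,\Tc(\bu,g)^*.
\]
\end{lem}

\begin{proof}
Both $F^j$ and $F^jE_i$ are sums of products $\omega\omega'$, where $\omega$ is
a word in the operators $\xi_r,\xi_r^*$ and $\omega'$ is the same word in
$\eta_r,\eta_r^*$. Let $K_a=d_a$, $K_a'=d_a'$ for $a\in S$, and $K_a=L_a$,
$K_a'=L_a'$ otherwise. Since $K_a'$ commutes with $K_b$ for $a\ne b$, we have
\[
\Tr(W_S\,\omega\omega'C)=
\tr_{\Xn}\bigl(K_1\cdots K_k\,\omega\,\Lambda(g)\bigr)\;
\tr_{\Xn}\bigl(K_1'\cdots K_k'\,\omega'\Lambda(\bar g)\bigr).
\]
The entries of $K_a'$ are adjoint to those of $K_a$, entries with different $a$
commute, and the matrix of $\omega$ is real. So the second factor is the
adjoint of the first one, as an operator on $P_{kn}$. For $S=\varnothing$ and
the empty word, the first factor is $\Tc(\bu,g)$.
\end{proof}

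\begin{prop}\label{sos}
On $P_{kn}[\bl]$ we have
\[
\Tr(W_\varnothing HC)=
\sum_{S\ne\varnothing}\frac{c_S}{|S|}\,\Tr\bigl(W_SF^{|S|}C\bigr)
+\sum_S\sum_{i=1}^n\frac{|g_i|^2-1}{|S|+1}\,
\Tr\bigl(W_SF^{|S|+1}E_iC\bigr).
\]
\end{prop}

\begin{proof}
Let $W_j=\sum_{|S|=j}W_S$. We compute $[E,W_j]$ by Lemma~\ref{local} and move
$H$ to the right. A set $S$ with $j+1$ elements arises once for each $a\in S$,
with the term $-W_S(H+1+2r+c_a)$, where $r$ is the number of elements of $S$
greater than $a$. Summing over $r=0,\dots,j$, we get
\begin{equation}\label{EW}
[E,W_j]=-(j+1)\,W_{j+1}(H+j+1)-\sum_{|S|=j+1}c_SW_S.
\end{equation}

The matrix of $E$ has scalar entries, so $E$ can be moved cyclically under
$\Tr$. By the second relation in \eqref{sl2},
\[
\Tr\bigl([E,W_jF^{j+1}]\,C\bigr)=\sum_i(|g_i|^2-1)\Tr(W_jF^{j+1}E_iC).
\]
Put $J_j=\Tr\bigl(W_j(H+j)F^jC\bigr)$. Expanding the commutator by \eqref{EW}
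and the first relation in \eqref{sl2}, we obtain
\[
(j+1)(J_j-J_{j+1})=\sum_{|S|=j+1}c_S\Tr(W_SF^{j+1}C)
+\sum_i(|g_i|^2-1)\Tr(W_jF^{j+1}E_iC).
\]
Divide by $j+1$ and sum over $j=0,\dots,k$. Since
$J_0=\Tr(W_\varnothing HC)$ and $J_{k+1}=0$, this gives the identity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $\Tc(\bu,g)$ is not invertible on the finite-dimensional space
$P_{kn}[\bl]$. Then $\Tc(\bu,g)^*v=0$ for some nonzero $v\in P_{kn}[\bl]$. For
$\rho>0$, set
\[
\Phi(\rho)=\rho^{-n}\,\|\Tc(\bu,\rho g)^*v\|^2.
\]
Then $\Phi\ge0$ and $\Phi(1)=0$. Replacing $g$ by $\rho g$ replaces $C$ by
$C_\rho=\rho^{H+n}C$. By Lemma~\ref{positive}, we have
$\Phi(\rho)=\langle\Tr(W_\varnothing\,\rho^HC)v,v\rangle$, and hence
\[
\rho^{n+1}\Phi'(\rho)=\bigl\langle\Tr(W_\varnothing HC_\rho)\,v,v\bigr\rangle.
\]

In case (1), all $c_a\ge0$, and $|\rho g_i|>1$ for $\rho$ near $1$.
Proposition~\ref{sos} and Lemma~\ref{positive}, applied to $\rho g$, show that
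$\Phi'\ge0$ near $1$. So $\Phi$ vanishes on an interval to the left of $1$. In
case (2) the same argument gives $\Phi'\le0$ near $1$, so $\Phi$ vanishes on an
interval to the right of $1$.

In both cases the polynomial $\rho\mapsto\Tc(\bu,\rho g)^*v$ is identically
zero. By \eqref{trace}, the coefficients of $\rho^n$ and $\rho^0$ in
$\Tc(\bu,\rho g)$ act on $P_{kn}[\bl]$ by the scalars
\[
\det g\,\prod_a(u_a+l_a+n)\qquad\text{and}\qquad\prod_au_a.
\]
The first is nonzero in case (1), and the second is nonzero in case (2). Hence
$v=0$, a contradiction.\qed

\end{document}
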